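\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RV}{\mathcal{R}_V}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\dett}{\det\nolimits_2}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rank}{Rank}

\begin{document}

\title[Iso-resonant potentials and the determinant]{A short proof of the
compactness of iso-resonant potentials in dimensions one and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Hislop and Wolf: in dimensions $d=1,3$,
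the smooth real potentials that are supported in a fixed ball and have the same
resonances as a given one form a compact set in the $C^\infty$-topology. The
iso-resonant set is a level set of the regularized determinant, so it is
closed. Two coefficients in the expansion of the same determinant along the
imaginary axis bound any given Sobolev norm. The proof uses no trace formula, no
wave or heat operator, no scattering matrix, and no induction on the order of
the norm. It also gives compactness in the $H^m$-norm for potentials in $H^m$,
$m\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{The problem and the results}\label{sec:intro}

Let $d=1$ or $3$, and let $B=B_R(0)\subset\R^d$ be the open ball of radius $R$.
We consider $H_V=-\Delta+V$ on $L^2(\R^d)$, where the potential $V$ is always
bounded, real-valued, and supported in $\overline B$. The cut-off resolvent
$\RV(\lambda)=1_B(H_V-\lambda^2)^{-1}1_B$ extends meromorphically from
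$\Im\lambda>0$ to $\C$. Its poles, including those that come from eigenvalues,
are the resonances of $H_V$. Their multiplicities are
\[
m_V(\lambda_0)=\Rank\oint_{\lambda_0}\RV(\lambda)\,2\lambda\,d\lambda
\quad(\lambda_0\ne0),\qquad m_V(0)=\dim\ker H_V+\tfrac12\epsilon_V .
\]
Here $\epsilon_V=1$ if there is a half-bound state, and $\epsilon_V=0$
otherwise. A half-bound state is a solution $u\notin L^2$ of $H_Vu=0$ that is
bounded if $d=1$, and tends to zero at infinity if $d=3$.

Two potentials $V$ and $W$ are \textbf{iso-resonant} if $m_V=m_W$ on $\C$. For
$V_0\in C_0^\infty(\overline B;\R)$, we write $\I_R(V_0)$ for the set of
$V\in C_0^\infty(\overline B;\R)$ that are iso-resonant with $V_0$. The purpose
of this paper is a simple proof of the main theorem of Hislop and Wolf
\cite{HW}.

\begin{theorem}\label{thm:main}
Let $d=1$ or $3$, and let $V_0\in C_0^\infty(\overline B;\R)$. Then $\I_R(V_0)$
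is compact in the $C^\infty$-topology.
\end{theorem}

The proof in \cite{HW} passes from the resonances to the wave trace by the
Poisson formula, and from the wave invariants to the heat invariants. It then
bounds the Sobolev norms inductively, using Gilkey-type formulas and the case
analysis developed for iso-spectral potentials by Br\"uning \cite{Br} and
Donnelly \cite{Do}. Closedness is a separate argument, based on the regularized
determinant, the Hurwitz theorem, and the existence of resonances. Christiansen
found another route to the heat invariants, through the Hadamard factorization
of the scattering determinant and the Birman--Krein formula (see \cite{SZ}), and
treated even dimensions in \cite{Ch}. That route also ends with the estimates of
\cite{Br,Do}. We show that the regularized determinant alone does all of this
work.

The argument applies equally to less regular potentials. For an integer $m\ge2$,
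let $H^m_R$ be the space of real $V\in H^m(\R^d)$ supported in $\overline B$.
For $V_0\in H^m_R$, let $\I_R^m(V_0)$ be the set of $V\in H^m_R$ that are
iso-resonant with $V_0$. Compactness of this set in $H^{m-3}$ was obtained in
\cite{HW}, for $d=3$ and $m\ge3$, under a hypothesis on the wave trace. Smith
\cite{Sm} established the required expansion of the wave trace and deduced
compactness in $H^s$ for $s<m$. A few additional lines give us the endpoint.

\begin{proposition}\label{prop:Hm}
Let $d=1$ or $3$, $m\ge2$, and $V_0\in H^m_R$. Then $\I_R^m(V_0)$ is compact in
the $H^m$-norm.
\end{proposition}

Several of our ingredients have close precedents. Isozaki and Korotyaev
\cite{IK}, working in $\R^3$ with no resonance at zero, showed by means of the
scattering matrix that the determinant has finite order. They computed two terms
of its expansion, and used the Hadamard factorization to show that it has
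infinitely many zeros unless $V=0$. Proposition~\ref{prop:level} is a
two-potential version of that argument. The control of Sobolev norms by the
series for the logarithm of the determinant on the imaginary axis is the method
of Killip, Vi\c{s}an, and Zhang \cite{KVZ} for the KdV equation. An estimate of
the type of Lemma~\ref{lem:multi} is used for the wave trace in \cite{Sm}. The
principle of absorbing the higher-degree terms of an invariant into its
quadratic term is that of \cite{Br,Do}.

\subsection{Outline of the proof and contents}

In section~\ref{sec:det} we show that two potentials are iso-resonant exactly
when their determinants $D_V$ coincide. In section~\ref{sec:inv} we expand
$\log D_V(i/h)$ as $h\downarrow0$, using the Fourier transform and Taylor's
formula. The coefficient $I_0$ fixes the $L^2$-norm of $V$. In
section~\ref{sec:bounds} we attach to $V$ a frequency $\rho$ that measures its
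$H^m$-norm. The quadratic part of the coefficient $I_m$ is a nonzero multiple of
$\rho^{2m}$, while the part of degree $k\ge3$ is
$O(\rho^{2m-(k-2)(4-d)/2})$. Since $d<4$, this bounds $\rho$.
Theorem~\ref{thm:main} and Proposition~\ref{prop:Hm} follow in
sections~\ref{sec:compact} and~\ref{sec:Hm}. For completeness, the appendix
proves the standard correspondence between resonances and zeros of $D_V$, which
is quoted without proof in \cite{HW}.

\subsection{Notation}

The norms of $L^p$ and $H^s$ are $\|\cdot\|_p$ and $\|\cdot\|_{s,2}$. The
operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\HS}$. We
put $\hV(\xi)=(2\pi)^{-d}\int e^{-ix\cdot\xi}V(x)\,dx$, so that products
transform into convolutions. The letter $C$ denotes a constant that may change
from line to line.

\section{Resonances and the regularized determinant}\label{sec:det}

We use the following properties of $\dett(I+A)$ for Hilbert--Schmidt operators
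$A$; see \cite[Chapter 9]{Si}. It is continuous in the Hilbert--Schmidt norm and
holomorphic along holomorphic families. It equals $\det(I+A)e^{-\Tr A}$ when $A$
is trace class, and
\begin{equation}\label{eq:series}
\dett(I+A)=\exp\Big(\sum_{k\ge2}\frac{(-1)^{k-1}}{k}\Tr A^k\Big)
\qquad\text{if }\|A\|<1 .
\end{equation}

The free resolvent is convolution with
\[
g_\lambda(x)=\frac{i}{2\lambda}e^{i\lambda|x|}\quad(d=1),\qquad
g_\lambda(x)=\frac{e^{i\lambda|x|}}{4\pi|x|}\quad(d=3).
\]
Let $K_V(\lambda)$ be the operator on $L^2(B)$ with kernel
$V(x)g_\lambda(x-y)$. It is Hilbert--Schmidt because $g_\lambda$ is locally
square integrable. We define
\[
D_V(\lambda)=\dett(I+K_V(\lambda))\times
\begin{cases}\exp\big(\frac{i}{2\lambda}\int V\big),&d=1,\\ 1,&d=3.\end{cases}
\]
For $d=1$ this is the ordinary Fredholm determinant. For $h>0$ we have
$\|K_V(i/h)\|_{\HS}\le\|V\|_2\|g_{i/h}\|_2=O(h^{2-d/2})$, so
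\begin{equation}\label{eq:one}
D_V(i/h)\to1\qquad\text{as }h\downarrow0 .
\end{equation}

The next proof compares $g_\lambda$ with $g_{-\lambda}$, a familiar device in
resonance counting \cite[Chapter 3]{DZ}. A crude form of it is enough, since we
do not need the sharp order.

\begin{lemma}\label{lem:order}
The function $\lambda D_V(\lambda)$ is entire and of finite order.
\end{lemma}

\begin{proof}
1. For $d=3$ the family $K=K_V(\lambda)$ is entire, hence so is $D_V$. For
$d=1$ we have $K=K_1(\lambda)+\frac{i}{2\lambda}F_0$, where $K_1$ is entire and
$F_0$ has kernel $V(x)$. As $\Rank F_0\le1$, the function
$t\mapsto e^{t\Tr F_0}\dett(I+K_1+tF_0)$ is affine. This is clear for matrices
and follows in general by continuity. Taking $t=i/(2\lambda)$ shows that
$\lambda D_V$ is entire.

\smallskip\noindent
2. Let $|\lambda|\ge1$. Clearly $\|K\|\le e^{C|\lambda|}$. We claim that
\begin{equation}\label{eq:split}
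K=F+S,\qquad r:=\Rank F\le C|\lambda|^d,\qquad
|\Tr F|+\|S\|_{\HS}\le C|\lambda| .
\end{equation}
If $\Im\lambda\ge0$, then $\|K\|_{\HS}\le C$ and we take $F=0$. Suppose
$\Im\lambda<0$. The difference $g_\lambda-g_{-\lambda}$ equals
$i\lambda^{-1}\cos(\lambda x)$ or $i\sin(\lambda|x|)/(2\pi|x|)$. In both cases
it is a power series in $|x|^2$ whose term of degree $2n$ has modulus at most
$|\lambda|\,|\lambda x|^{2n}/(2n)!$. This is at most $|\lambda|4^{-n}$ when
$|x|\le2R$ and $n\ge N:=\lceil 2eR|\lambda|\rceil$. Let $p$ be the sum of the
terms with $n<N$, a polynomial of degree less than $2N$, and let $F$ have kernel
$V(x)p(x-y)$. Then $r\le(2N)^d$, $\Tr F=p(0)\int V$, and $K-F-K_V(-\lambda)$ has
a kernel bounded by $C|\lambda|$. This proves \eqref{eq:split}.

\smallskip\noindent
3. Choose an orthonormal basis $(e_j)$ with $Fe_j=0$ for $j>r$. Hadamard's
inequality bounds a determinant by the product of the lengths of its columns.
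Applied to the finite sections of $I+K$, it gives
\[
|\dett(I+K)|\le\liminf_{n\to\infty}\prod_{j\le n}
\|e_j+Ke_j\|_2\;e^{-\Re\langle Ke_j,e_j\rangle}.
\]
For $j>r$ the $j$th factor is at most $\exp(\frac12\|Se_j\|_2^2)$, because
$Ke_j=Se_j$ and
$\|e_j+Se_j\|_2^2\le\exp(2\Re\langle Se_j,e_j\rangle+\|Se_j\|_2^2)$. Since
$\sum_{j\le r}\langle Fe_j,e_j\rangle=\Tr F$, we obtain
\[
\log|\dett(I+K)|\le r\log(1+\|K\|)+|\Tr F|+r\|S\|+\tfrac12\|S\|_{\HS}^2
\le C|\lambda|^{d+1}.\qedhere
\]
\end{proof}

The following description of the zeros of $D_V$ is standard. A proof is given in
the appendix.

\begin{proposition}\label{prop:zeros}
The order of vanishing of $D_V$ at $\lambda_0\ne0$ is $m_V(\lambda_0)$. For
$d=3$ its order at $0$ is $2m_V(0)$. For $d=1$ we have $m_V(0)=\frac12$ if
$\lambda D_V$ vanishes at $0$, and $m_V(0)=0$ otherwise.
\end{proposition}

\begin{proposition}\label{prop:level}
Two potentials $V$ and $W$ are iso-resonant if and only if $D_V=D_W$.
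\end{proposition}

\begin{proof}
If $D_V=D_W$, then $m_V=m_W$ by Proposition~\ref{prop:zeros}. Conversely,
suppose that $m_V=m_W$ on $\C\setminus\{0\}$. By Lemma~\ref{lem:order},
Proposition~\ref{prop:zeros}, and the Hadamard factorization theorem,
$D_V=\lambda^\ell e^{Q(\lambda)}D_W$ for an integer $\ell$ and a polynomial $Q$.
By \eqref{eq:one}, $(it)^\ell e^{Q(it)}\to1$ as $t\to+\infty$, so the continuous
function $\ell\log t+Q(it)$ has a finite limit. Hence $Q$ is constant, $\ell=0$,
and $e^Q=1$.
\end{proof}

The proof shows that $\I_R(V_0)$ is the same set whether or not the origin is
counted. It is also the set obtained by identifying multiplicities with orders
of zeros of $D_V$, as is done in \cite{HW}. (The rank formula for $m_V(0)$
displayed there agrees with ours provided that zero eigenfunctions are not
counted a second time through the residue at $0$.)

\section{Expansion of the determinant and the invariants}\label{sec:inv}

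For $k\ge2$, let
$\Gamma_k=\{\xi=(\xi_1,\dots,\xi_k)\in(\R^d)^k:\xi_1+\dots+\xi_k=0\}$. We give
it the measure $d\xi=d\xi_1\cdots d\xi_{k-1}$, which is invariant under
permutations of $\xi_1,\dots,\xi_k$.

\begin{lemma}\label{lem:multi}
For $j\ge0$ and measurable functions $f_1,\dots,f_k$ on $\R^d$,
\[
\int_{\Gamma_k}|\xi|^{2j}\prod_{l=1}^k|f_l(\xi_l)|\,d\xi\le C_{j,k}\sum_{p<q}
\big\||\cdot|^jf_p\big\|_2\,\big\||\cdot|^jf_q\big\|_2
\prod_{l\ne p,q}\|f_l\|_1 .
\]
\end{lemma}

\begin{proof}
On $\Gamma_k$ the largest of the $|\xi_l|$ is at most $k-1$ times the second
largest. Thus $|\xi|^{2j}\le C\sum_{p<q}|\xi_p|^j|\xi_q|^j$. In the term indexed
by $(p,q)$, eliminate $\xi_q$, apply the Cauchy--Schwarz inequality in $\xi_p$,
and integrate in the other variables.
\end{proof}

Let $\phi(\eta)=(1+|\eta|^2)^{-1}$, and define
\[
\Phi_k(\xi)=\int_{\R^d}\prod_{l=1}^k\phi(\eta+\xi_1+\dots+\xi_l)\,d\eta,
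\qquad\xi\in\Gamma_k .
\]
Since $d\le3$, the function $\phi$ and all its derivatives lie in $L^k$. By
H\"older's inequality, $\Phi_k$ is smooth with bounded derivatives. It is even,
because $\phi$ is. Let $P_{k,j}$ be the homogeneous part of degree $2j$ of its
Taylor series at $0$. Our invariants are
\begin{equation}\label{eq:I}
I_n(V)=\sum_{k=2}^{n+2}\frac{(-1)^{k-1}}{k}\,T_{k,n+2-k}(V),\qquad
T_{k,j}(V)=\int_{\Gamma_k}P_{k,j}(\xi)\prod_{l=1}^k\hV(\xi_l)\,d\xi .
\end{equation}
If $V\in H^m_R$ with $m\ge2$, then $\hV\in L^1$, and these integrals converge
absolutely for $j\le m$ by Lemma~\ref{lem:multi}.

Only the quadratic terms have to be computed. The free kernel $g=g_i$ at
$\lambda=i$ is positive, radial, and exponentially decaying, and
$\widehat g=(2\pi)^{-d}\phi$. Hence
$\Phi_2(\zeta,-\zeta)=(\phi*\phi)(\zeta)
=(2\pi)^d\int g(x)^2\cos(x\cdot\zeta)\,dx$. We expand the cosine and use
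$\hV(-\zeta)=\overline{\hV(\zeta)}$, which holds because $V$ is real. This gives
\begin{equation}\label{eq:quad}
T_{2,j}(V)=\gamma_j\big\||\cdot|^j\hV\big\|_2^2,\qquad
\gamma_j=\frac{(-1)^j(2\pi)^d}{(2j)!}\int x_1^{2j}g(x)^2\,dx\ne0 .
\end{equation}

\begin{proposition}\label{prop:expansion}
Let $m\ge2$ and $V\in H^m_R$. As $h\downarrow0$,
\begin{equation}\label{eq:expansion}
\log\dett(I+K_V(i/h))=h^{4-d}\Big(\sum_{n=0}^mI_n(V)h^{2n}+o(h^{2m})\Big).
\end{equation}
Consequently, $I_0,\dots,I_m$ are constant on $\I_R^m(V_0)$ for every
$V_0\in H^m_R$.
\end{proposition}

\begin{proof}
1. The operator $A=V(-\Delta+h^{-2})^{-1}$ on $L^2(\R^d)$ has range in $L^2(B)$
and restricts there to $K_V(i/h)$. Thus $\Tr K_V(i/h)^k=\Tr A^k$ for $k\ge2$.
Moreover,
\[
|\Tr A^k|\le\|A\|_{\HS}^2\|A\|^{k-2}\le Ch^{4-d}\big(h^2\|V\|_\infty\big)^{k-2}.
\]
The terms with $k>m+2$ in \eqref{eq:series} therefore sum to
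$O(h^{4-d+2m+2})$.

\smallskip\noindent
2. In Fourier variables, $A$ has the square integrable kernel
$\hV(\eta-\eta')\,h^2\phi(h\eta')$. So, with $\eta_0=\eta_k$,
\[
\Tr A^k=h^{2k}\int\prod_{l=1}^k\hV(\eta_l-\eta_{l-1})\,\phi(h\eta_l)\,
d\eta_1\cdots d\eta_k
=h^{2k-d}\int_{\Gamma_k}\Phi_k(h\xi)\prod_{l=1}^k\hV(\xi_l)\,d\xi,
\]
where we substituted $\xi_l=\eta_l-\eta_{l-1}$ and $\eta=h\eta_0$. By Taylor's
formula, $\Phi_k(\xi)=\sum_{j\le m}P_{k,j}(\xi)+|\xi|^{2m}\omega(\xi)$, where
$\omega$ is bounded and tends to $0$ at the origin. Lemma~\ref{lem:multi} and
dominated convergence yield
\[
\Tr A^k=h^{2k-d}\Big(\sum_{j=0}^mT_{k,j}(V)h^{2j}+o(h^{2m})\Big).
\]
Inserting this in \eqref{eq:series} for $2\le k\le m+2$ gives
\eqref{eq:expansion}.

\smallskip\noindent
3. The function $\log D_V(i/h)$ equals \eqref{eq:expansion} if $d=3$. If $d=1$
it has the additional term $\frac h2\int V$, a power of $h$ that does not occur
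in \eqref{eq:expansion}. In either case $D_V$ determines $I_0(V),\dots,I_m(V)$,
and Proposition~\ref{prop:level} applies.
\end{proof}

\section{Uniform Sobolev bounds on the iso-resonant set}\label{sec:bounds}

\begin{theorem}\label{thm:bounds}
For $m\ge2$ and $V_0\in H^m_R$, the set $\I_R^m(V_0)$ is bounded in $H^m$.
\end{theorem}

\begin{proof}
Let $V\in\I_R^m(V_0)$. Since $I_0(V)=-\frac12\gamma_0\|\hV\|_2^2$, the number
$a=\|\hV\|_2$ does not depend on $V$. We may assume that $a>0$. Define $\rho>0$
by $\||\cdot|^m\hV\|_2=a\rho^m$. It suffices to bound $\rho$.

H\"older's inequality gives $\||\cdot|^j\hV\|_2\le a\rho^j$ for $0\le j\le m$.
As $2m>d$, the Cauchy--Schwarz inequality with the weight
$w(\zeta)=1+|\zeta/\rho|^m$ gives
$\|\hV\|_1\le\|w\hV\|_2\|w^{-1}\|_2\le Ca\rho^{d/2}$. By
Lemma~\ref{lem:multi},
\[
|T_{k,j}(V)|\le Ca^k\rho^{2j+(k-2)d/2},\qquad 0\le j\le m,\quad 2\le k\le m+2,
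\]
where $C$ depends only on $m$ and $d$. We use this with $j=m+2-k$ in the
identity $I_m(V)=I_m(V_0)$. By \eqref{eq:I} and \eqref{eq:quad},
\[
\tfrac12|\gamma_m|\,a^2\rho^{2m}\le|I_m(V_0)|
+C\sum_{k=3}^{m+2}a^k\rho^{\,2m-(k-2)(4-d)/2}.
\]
Because $d<4$, every exponent of $\rho$ on the right is less than $2m$. Hence
$\rho$ is bounded independently of $V$.
\end{proof}

\section{Compactness of $\I_R(V_0)$}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $C^\infty$-topology is metrizable, so we consider a sequence $(V_n)$ in
$\I_R(V_0)$. It is supported in $\overline B$ and bounded in every $H^m$ by
Theorem~\ref{thm:bounds}. By the Rellich and Sobolev embedding theorems and a
diagonal argument, a subsequence converges uniformly with all derivatives to
some $V\in C_0^\infty(\overline B;\R)$. Along it,
$K_{V_n}(\lambda)\to K_V(\lambda)$ in the Hilbert--Schmidt norm for each
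$\lambda\ne0$. Thus $D_V=\lim D_{V_n}=D_{V_0}$, and $V\in\I_R(V_0)$, by
Proposition~\ref{prop:level}.
\end{proof}

\section{Compactness of $\I_R^m(V_0)$}\label{sec:Hm}

\begin{proof}[Proof of Proposition~\ref{prop:Hm}]
Put $s=m-\frac14$, so that $s>d/2$. By Theorem~\ref{thm:bounds}, any sequence in
$\I_R^m(V_0)$ has a subsequence $(V_n)$ that converges to some $V\in H^m_R$
weakly in $H^m$ and strongly in $H^s$, hence uniformly. As in
section~\ref{sec:compact}, $V\in\I_R^m(V_0)$, and so $I_m(V_n)=I_m(V)$. For
$k\ge3$ we have $m+2-k\le s$, and Lemma~\ref{lem:multi} shows that
$T_{k,m+2-k}$ is given by a bounded $k$-linear form on $H^s$. These terms of
$I_m(V_n)$ therefore converge to those of $I_m(V)$, and so must the quadratic
term. By \eqref{eq:quad}, $\||\cdot|^m\hV_n\|_2\to\||\cdot|^m\hV\|_2$. Together
with weak convergence in $H^m$ and strong convergence in $L^2$, this gives
$\|V_n-V\|_{m,2}\to0$.
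\end{proof}

\section{Appendix: Multiplicities and zeros of the determinant}

Steps 1 and 2 below are a form of the argument of Gohberg and Sigal \cite{GS};
see also \cite[Appendix C]{DZ}. Steps 3 and 4 are needed only because we count
the origin as a possible resonance.

\begin{proof}[Proof of Proposition~\ref{prop:zeros}]
Write $K=K_V(\lambda)=VG$, where $G$ is the operator on $L^2(B)$ with kernel
$g_\lambda(x-y)$. The resolvent identity gives
\begin{equation}\label{eq:res}
\RV=G(I+K)^{-1},\qquad (I+K)^{-1}=I-V\RV .
\end{equation}

\noindent
1. Fix $\lambda_0\in\C$, with $\lambda_0\ne0$ if $d=1$. Let $\mathcal O$ be the
space of germs at $\lambda_0$ of holomorphic $L^2(B)$-valued functions. Let
$\mathcal P$ be the space of principal parts of the germs $\RV f$, for
$f\in\mathcal O$. We claim that $D_V$ vanishes at $\lambda_0$ to order
$\dim\mathcal P$.

By \eqref{eq:res}, $\RV f$ is holomorphic exactly when $f\in(I+K)\mathcal O$.
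So $\dim\mathcal P$ is the codimension of $(I+K)\mathcal O$ in $\mathcal O$.
Choose an orthogonal projection $P$ of finite rank such that $S=(I-P)K$ has norm
less than $1$ near $\lambda_0$. Then $I+K=(I+L)(I+S)$, where $L=PK(I+S)^{-1}$.
The operator $I+L$ is block triangular. Its diagonal blocks are a holomorphic
matrix $M$ on $\Ran P$ and the identity on $\ker P$. By the Smith normal form of
$M$, the codimension is the order of vanishing of $\det M$. The claim now
follows from the product rule
\[
\dett(I+K)=\dett(I+L)\,\dett(I+S)\,e^{-\Tr LS},
\]
since $\dett(I+L)=e^{-\Tr L}\det M$ and $\dett(I+S)\ne0$.

\smallskip\noindent
2. Let $\lambda_0\ne0$, and use $z=\lambda^2-\lambda_0^2$ as a local coordinate.
Let $\sum_{j\ge1}A_jz^{-j}$ be the principal part of $\RV$. The $A_j$ have
finite rank and symmetric kernels, and $m_V(\lambda_0)=\Rank A_1$. The identity
$(H_V-\lambda_0^2-z)\RV f=f$, which holds in $B$ in the sense of distributions,
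gives $A_{j+1}=(H_V-\lambda_0^2)A_j$. Thus $\ker A_1\subset\ker A_j$, and by
symmetry $\Ran A_j\subset\Ran A_1$. The same identity shows that an element
$\sum_{j\ge1}u_jz^{-j}$ of $\mathcal P$ satisfies
$u_{j+1}=(H_V-\lambda_0^2)u_j$, so it is determined by $u_1$. As
$f=\sum_{n\ge0}f_nz^n$ varies, $u_1=\sum_jA_jf_{j-1}$ ranges over $\Ran A_1$.
Hence $\dim\mathcal P=m_V(\lambda_0)$.

\smallskip\noindent
3. Let $d=3$ and $\lambda_0=0$. Let $\Pi$ be the orthogonal projection onto
$E=\ker H_V$. By Jensen and Kato \cite[Section 6]{JK}, the principal part of the
resolvent at $0$ has the form
\[
-\lambda^{-2}\Pi+\lambda^{-1}\big(\Pi X\Pi+i\,\psi\otimes\psi\big).
\]
Here $X$ is an operator on $E$, and $\psi$ is a half-bound state if there is
one, and $0$ otherwise. Every $u\in E+\C\psi$ satisfies $u=-g_0*(Vu)$, so
restriction to $B$ is injective on this space. It follows that $\mathcal P$ is
the restriction to $B$ of $\lambda^{-2}E+\lambda^{-1}(E+\C\psi)$, and that
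$\dim\mathcal P=2\dim E+\epsilon_V=2m_V(0)$.

\smallskip\noindent
4. Let $d=1$. Let $u_\pm$ be the solutions of $H_Vu=\lambda^2u$ that equal
$e^{\pm i\lambda x}$ for $\pm x>R$. The Jost--Pais formula (\cite{JP}; see
\cite[Section 4]{GM} for the whole line) states that
$2i\lambda D_V(\lambda)=u_-u_+'-u_-'u_+$. At $\lambda=0$ every solution is
affine on each side of $B$. Hence $\ker H_V=\{0\}$, and the Wronskian vanishes
exactly when there is a nonzero bounded solution, that is, when
$m_V(0)=\frac12$.
\end{proof}

\end{document}
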